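\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\hg}{\hat\gamma}

\title[Ruijsenaars' function and Parseval's formula]
{Ruijsenaars' hypergeometric function, the modular double and Parseval's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of van de Bult, a normalized matrix coefficient of the modular
double of $\mathcal{U}_q(\mathfrak{sl}_2(\C))$ coincides with Ruijsenaars'
hypergeometric function. The theorem is reproved, for all values of the
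parameters, from one first order difference equation, one residue calculation
and Parseval's formula. No integral evaluation and no limit transition is used.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give a short proof of van de Bult's theorem
\cite[Theorem 8.1]{vdB} that Ruijsenaars' hypergeometric function $R$
\cite{R99} equals a normalized matrix coefficient $S$ of Faddeev's modular
double \cite{Fad}. Each function is given by an integral of eight hyperbolic
gamma functions, and the theorem transforms one integral into the other.

The proof in \cite{vdB} compares $R$ and $S$ as solutions of the Askey-Wilson
difference equations. It needs a radial part calculation, a Casorati
determinant, and the asymptotics, the duality and a special value of both
functions. Van de Bult, Rains and Stokman \cite[Proposition 4.20]{BRS} found a
second proof. From the hyperbolic Nassrallah-Rahman integral they derive, by a
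double integral argument, the $E_7$-symmetry of a more general function. A limit
transition gives the $D_6$-symmetry of the hyperbolic Barnes integral, which
contains the theorem. This degeneration is also the route taken in
\cite[Section 3.1]{ASS} and \cite[Appendix C]{Eb}. Recently Groenevelt and Ledoux
\cite{GL} recognized the defining integral of $R$, after a shift of the
integration variable, as an overlap of eigenfunctions of twisted primitive
elements. There the two variables of $R$ label the eigenvalues, whereas in $S$
they are a translation parameter and the representation label, so that is a
different statement.

We argue as follows. The integrand of $R$ is a product of translates of two
functions $\phi_p$ and $\phi_{-p}$, each made of four hyperbolic gamma functions.
Changing the sign of $p$ multiplies the Fourier transform of $\phi_p$ by an
explicit factor, because $\phi_p$ is determined by a first order difference
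equation. In Parseval's formula the two factors cancel up to a constant. Hence
the sign of $p$ can be changed under the integral, and the new integral is the
one defining $S$. We quote only the functional equations, zeros and leading
asymptotics of the hyperbolic gamma function, and the meromorphic continuation
that defines $R$ and $S$ globally. From \cite{vdB} we take only definitions.

The identities we meet are known, and our contribution is the short path
through them. Proposition \ref{propeuler} is a form of the Euler-Heine
transformation, which Andersen and Kashaev \cite[Appendix]{AK} deduce from the
integral analogue of Ramanujan's summation by way of Heine's transformation. We
prove it directly, in the manner in which Volkov \cite[Sections 3 and 4]{Vol}
computes simpler Fourier integrals from difference equations and a first pole.
The factor occurring in it is the intertwiner of Ponsot and Teschner
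\cite[Section 3.2]{PT}. Lemma \ref{lemtrafo} is one of the symmetries in
\cite[Proposition 4.7]{BRS}, and in other parameters it is a case of Ruijsenaars'
$D_4$-symmetry \cite[Theorem 1.1]{R03}. Its proof below imitates the classical
derivation of Sears' transformation from two Euler transformations
\cite[Exercise 2.4]{GR}. That the theorem follows from such symmetries was
observed in \cite{BRS}.

Sections \ref{sec2} and \ref{sec3} contain the definitions and the quoted facts.
The Fourier transform of $\phi_p$ is studied in Section \ref{sec4}, and the
theorem is proved in Section \ref{sec5}.

\subsection{Notational conventions}
A sign $\pm$ in the argument of a function stands for the product over both
choices, and several such signs are independent. Thus $G(p\pm a\pm b)$ has four
factors. A single sign is denoted by $\epsilon\in\{1,-1\}$. We put
$\C_+=\{z\in\C \mid \Re(z)>0\}$ and, for $w_1,w_2\in\C_+$,
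\[
w=\frac{w_1+w_2}{2},\qquad \alpha=\frac{2\pi}{w_1w_2},\qquad
\Lambda_+=iw+iw_1\Z_{\geq0}+iw_2\Z_{\geq0}.
\]
The square root $\sqrt{w_1w_2}$ is the principal one.

\section{The hyperbolic gamma function and a balanced integral}\label{sec2}
The hyperbolic gamma function is the meromorphic function of
$(w_1,w_2,z)\in\C_+^2\times\C$ which for $|\Im(z)|<\Re(w)$ equals
\[
G(z)=\exp\left(i\int_0^\infty\left(\frac{\sin(2yz)}{2\sinh(w_1y)\sinh(w_2y)}
-\frac{z}{w_1w_2y}\right)\frac{dy}{y}\right).
\]
For $w_1,w_2>0$ we need three of its properties, see \cite[Section III]{R97}.
First,
\begin{equation}\label{eqG}
G(z+iw_1/2)=2\cosh(\pi z/w_2)\,G(z-iw_1/2),\qquad G(-z)=1/G(z).
\end{equation}
Second, the zeros of $G$ lie in $\Lambda_+$, its poles lie in $-\Lambda_+$, and
$iw$ is a simple zero. Third, for fixed $a,b\in\C$,
\begin{equation}\label{eqasymp}
\frac{G(z+a)}{G(z+b)}=e^{-i\epsilon\alpha(a-b)(2z+a+b)/4}\,(1+o(1))
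\qquad(\epsilon\Re(z)\to\infty),
\end{equation}
uniformly for bounded $\Im(z)$.

Call a pair $u,d\in\C^4$ \emph{balanced} if $\sum u_j=\sum d_j$. For $w_1,w_2>0$
and a balanced pair with $|\Im(u_j)|,|\Im(d_j)|<w/2$ we set
\begin{equation}\label{eqJ}
J(u;d)=\int_\R\prod_{j=1}^4\frac{G(z+u_j-iw/2)}{G(z+d_j+iw/2)}\,dz.
\end{equation}
The integrand is $O(e^{-2\alpha w|z|})$ by \eqref{eqasymp}. By
\cite[Appendix B]{R99}, $J$ continues to a meromorphic function of
$w_1,w_2\in\C_+$ and balanced $u,d$, which is holomorphic where no $u_j-d_k$ lies
in $-\Lambda_+$.

The entries of $u$ can be permuted in \eqref{eqJ}, and so can those of $d$. For
real $h$ the substitution $z\to-z-h$ and \eqref{eqG} give
\begin{equation}\label{eqreflect}
J(u;d)=J(h-d;h-u),
\end{equation}
where $h-d$ has entries $h-d_j$, and likewise for $h-u$.

\section{Ruijsenaars' function and the matrix coefficient}\label{sec3}
Following \cite{vdB} we write the parameters
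$\gamma=(\gamma_0,\gamma_1,\gamma_2,\gamma_3)\in\C^4$ and their duals as
\[
\gamma=(\sigma-\rho,\ \sigma+\rho,\ -\tau-\upsilon,\ \tau-\upsilon),\qquad
\hg=(\sigma-\upsilon,\ \sigma+\upsilon,\ -\tau-\rho,\ \tau-\rho).
\]
Then $\hg_0=\frac12\sum\gamma_j$, and $\hg_0+\hg_j=\gamma_0+\gamma_j$ for
$j=1,2,3$. Put
\[
N(\gamma)=\prod_{j=1}^3G(i\gamma_0+i\gamma_j+iw),\qquad
\Delta(\gamma;x)=\frac{G(x+i\gamma_2)G(x+i\gamma_3)}{G(x-i\gamma_0)G(x-i\gamma_1)}.
\]

Ruijsenaars' hypergeometric function is
\begin{equation}\label{eqR}
R(\gamma;x,\lambda)=\frac{N(\gamma)}{\sqrt{w_1w_2}}\,
\frac{B(\gamma;x,\lambda)}{G(\pm x+i\gamma_0)G(\pm\lambda+i\hg_0)},
\end{equation}
where $B$ is the Barnes type integral
\begin{equation}\label{eqB}
B(\gamma;x,\lambda)=\int_{\mathcal C}
\frac{G(z\pm x+i\gamma_0)G(z\pm\lambda+i\hg_0)}
{G(z+iw)\prod_{j=1}^3G(z+i\gamma_0+i\gamma_j+iw)}\,dz.
\end{equation}
The contour $\mathcal C$ runs from $-\infty$ to $\infty$, above the poles of the
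numerator and below the zeros of the denominator. For $w_1,w_2>0$ and
$i\gamma,x,\lambda$ close to real we can take $\mathcal C=\R-iw/2$. Hence
$B=J(u^R;d^R)$, with the balanced pair
\begin{equation}\label{equR}
\begin{split}
u^R&=(x+i\gamma_0,\ \lambda+i\hg_0,\ -x+i\gamma_0,\ -\lambda+i\hg_0),\\
d^R&=(0,\ i\gamma_0+i\gamma_1,\ i\gamma_0+i\gamma_2,\ i\gamma_0+i\gamma_3).
\end{split}
\end{equation}

The matrix coefficient $\psi$ of \cite[Section 5]{vdB} pairs two eigenfunctions of
twisted primitive elements in the principal series representation with label
$\lambda$. Written out, the pairing is
\begin{multline}\label{eqpsi}
\psi(\gamma;x,\lambda)=\\
\int_\R\frac{G(z+x+\lambda/2-iw/2\pm i\tau)\,G(z-\lambda/2-iw/2\pm i\sigma)}
{G(z+x-\lambda/2+iw/2\pm i\rho)\,G(z+\lambda/2+iw/2\pm i\upsilon)}\,dz,
\end{multline}
again for $w_1,w_2>0$ and $i\gamma,x,\lambda$ close to real. This too is of the
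form \eqref{eqJ}. Its normalization \cite[Section 6]{vdB} is
\begin{equation}\label{eqS}
S(\gamma;x,\lambda)=\frac{N(\gamma)}{\sqrt{w_1w_2}}\,
\frac{\psi(\gamma;x,\lambda)}{\Delta(\gamma;x)\Delta(\hg;\lambda)}.
\end{equation}
Through the continuation of $J$, both $R$ and $S$ are meromorphic functions of
$(w_1,w_2,\gamma,x,\lambda)$ on $\mathcal O=\C_+^2\times\C^6$.

\section{The Fourier transform of the eigenfunctions}\label{sec4}
In this section $0<w_1<w_2$, so that $w_1<w$. We normalize the Fourier transform by
\[
\F f(y)=\int_\R f(z)e^{i\alpha yz}\,dz.
\]
For $A,B>0$ let $\Hs(A,B)$ be the space of holomorphic functions $f$ on
$|\Im(z)|<A$ such that $f(z)=O(e^{-\alpha B'|\Re(z)|})$ on $|\Im(z)|\leq A'$
whenever $0<A'<A$ and $0<B'<B$. We recall a standard fact.

\begin{lemma}\label{lemPW}
The Fourier transform is a bijection from $\Hs(A,B)$ to $\Hs(B,A)$.
\end{lemma}
\begin{proof}
For $f\in\Hs(A,B)$ the function $\F f$ is holomorphic on $|\Im(y)|<B$. There
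Cauchy's theorem gives
\begin{equation}\label{eqshift}
\int_\R f(z+it)e^{i\alpha yz}\,dz=e^{\alpha ty}\F f(y)\qquad(-A<t<A).
\end{equation}
The left side is bounded on $|\Im(y)|\leq B'$. Taking $t=A'$ and $t=-A'$ we get
$\F f\in\Hs(B,A)$. The same applies to the inverse transform
$\F^{-1}g(z)=\frac{\alpha}{2\pi}\F g(-z)$.
\end{proof}

For real $p$, $a$, $b$ define
\begin{equation}\label{eqphi}
\phi_p(z)=\phi_p(a,b;z)=\frac{G(z+s\pm a)}{G(z-s\pm b)},\qquad s=\frac{p-iw}{2},
\end{equation}
and write $\Phi_p=\F\phi_p$. The two eigenfunctions in \eqref{eqpsi} are of this
type. The function $\phi_p$ has no zeros or poles in $|\Im(z)|<w/2$. By
\eqref{eqasymp}, $|\phi_p(z)|e^{\alpha w|\Re(z)|}$ stays between two positive
constants when $|\Re(z)|$ is large and $\Im(z)$ is bounded. In particular
$\phi_p\in\Hs(w/2,w)$. We abbreviate
\[
c(z)=\cosh(\pi z/w_2),\qquad
V(y)=i\,c(2a)e^{-\pi y/w_2}-i\,c(2b)e^{\pi y/w_2}.
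\]

\begin{lemma}\label{lemchar}
A function $f\in\Hs(w/2,w)$ is a constant multiple of $\phi_p$ if and only if
$g=\F f$ satisfies
\begin{equation}\label{eqthree}
c(y+p+iw_1/2)\,g(y+iw_1)-c(y-p-iw_1/2)\,g(y-iw_1)=V(y)g(y)
\end{equation}
for all real $y$.
\end{lemma}
\begin{proof}
By \eqref{eqG} and $2c(z\pm a)=c(2z)+c(2a)$, the function $\phi_p$ solves
\begin{equation}\label{eqfirst}
\bigl(c(2z-2s)+c(2b)\bigr)f(z+iw_1/2)=\bigl(c(2z+2s)+c(2a)\bigr)f(z-iw_1/2)
\end{equation}
for real $z$. If $f\in\Hs(w/2,w)$ is any solution, then $f/\phi_p$ is holomorphic
on $|\Im(z)|<w/2$ and $iw_1$-periodic. Since $w_1<w$, it extends to an entire
function, which is a Laurent series in $e^{2\pi z/w_1}$. It is
$O(e^{\delta|\Re(z)|})$ for every $\delta>0$, so it is constant.

It remains to show that \eqref{eqfirst} is equivalent to \eqref{eqthree}. As
$2\pi/w_2=\alpha w_1<\alpha w$, all terms of \eqref{eqfirst} are integrable. By
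\eqref{eqshift}, for $k\in\{-1,0,1\}$ the Fourier transform of
$e^{2\pi kz/w_2}f(z+\epsilon iw_1/2)$ is $e^{\epsilon\pi(y-ikw_1)/w_2}g(y-ikw_1)$.
So the Fourier transform of the left side of \eqref{eqfirst} minus the right side is
\[
\sum_{k\in\{-1,1\}}\sinh\Bigl(\frac{\pi}{w_2}\bigl(y-k(2s+iw_1)\bigr)\Bigr)
g(y-ikw_1)+iV(y)g(y).
\]
Since $2s+iw_1=p+iw_1/2-iw_2/2$, the hyperbolic sine equals
$ik\,c(y-k(p+iw_1/2))$. The expression is therefore $-i$ times the left side of
\eqref{eqthree} minus the right side. Injectivity of $\F$ finishes the proof.
\end{proof}

The point of \eqref{eqthree} is that $V$ does not depend on $p$.

\begin{prop}\label{propeuler}
For real $p,a,b,y$ with $b\neq0$ we have
\begin{equation}\label{eqeuler}
\Phi_p(a,b;y)=G(p\pm a\pm b)\,G(-p\pm y)\,\Phi_{-p}(a,b;y).
\end{equation}
\end{prop}
\begin{proof}
Let $m(y)=G(-p\pm y)=G(y-p)/G(y+p)$. It is holomorphic on $|\Im(y)|<w$, and
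bounded on closed substrips by \eqref{eqasymp}. Hence by Lemma \ref{lemPW},
$m\Phi_{-p}$ is the Fourier transform of a function in $\Hs(w/2,w)$. From
\eqref{eqG} we get
\begin{align*}
c(y+p+iw_1/2)\,m(y+iw_1)&=c(y-p+iw_1/2)\,m(y),\\
c(y-p-iw_1/2)\,m(y-iw_1)&=c(y+p-iw_1/2)\,m(y).
\end{align*}
As $\Phi_{-p}$ solves \eqref{eqthree} with $-p$ in place of $p$, it follows that
$m\Phi_{-p}$ solves \eqref{eqthree} itself. Lemma \ref{lemchar} gives
\begin{equation}\label{eqkappa}
m\Phi_{-p}=\kappa\,\Phi_p
\end{equation}
for some constant $\kappa$.

To find $\kappa$, move the contour in $\Phi_p$ up to $\Im(z)=(w+w_1)/2$. It crosses
only the two simple poles $z=(p+iw)/2+\epsilon b$ of $\phi_p$. Their residues are
$r_\epsilon G(p+\epsilon b\pm a)$, where
$r_\epsilon=1/(G'(iw)G(iw+2\epsilon b))$ is nonzero and independent of $p$. The
remaining integral is $O(e^{-\alpha(w+w_1)y/2})$, so for $y\to\infty$
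\[
\Phi_p(y)=2\pi i\,e^{i\alpha(p+iw)y/2}\Bigl(\sum_\epsilon r_\epsilon
G(p+\epsilon b\pm a)e^{i\epsilon\alpha by}+o(1)\Bigr).
\]
Insert this, the same formula for $-p$, and $m(y)=e^{i\alpha py}(1+o(1))$ into
\eqref{eqkappa}. We find
\[
\sum_\epsilon r_\epsilon\bigl(G(-p+\epsilon b\pm a)-\kappa\,G(p+\epsilon b\pm a)\bigr)
e^{i\epsilon\alpha by}\to0\qquad(y\to\infty).
\]
The sum is periodic in $y$, so it vanishes identically, and since $b\neq0$ both
coefficients are zero. Thus
$\kappa=G(-p+b\pm a)/G(p+b\pm a)=1/G(p\pm a\pm b)$.
\end{proof}

\section{Equality of the two functions}\label{sec5}
We can now prove van de Bult's theorem.

\begin{theo}\label{thmain}
As meromorphic functions on $\mathcal O=\C_+^2\times\C^6$,
\[
R(\gamma;x,\lambda)=S(\gamma;x,\lambda).
\]
\end{theo}

In terms of convergent integrals it reads as follows.

\begin{corol}
Let $w_1,w_2>0$ and $|x|,|\lambda|,|\gamma_j|<w/6$. Then the integral \eqref{eqpsi}
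and the integral \eqref{eqB} over $\mathcal C=\R-iw/2$ are related by
\begin{equation}\label{eqgoal}
B(\gamma;x,\lambda)=\frac{G(\pm x+i\gamma_0)G(\pm\lambda+i\hg_0)}
{\Delta(\gamma;x)\Delta(\hg;\lambda)}\,\psi(\gamma;x,\lambda).
\end{equation}
\end{corol}
\begin{proof}
Both integrals are of the form \eqref{eqJ} with all $|u_j|,|d_j|<w/2$. Now compare
\eqref{eqR} with \eqref{eqS}.
\end{proof}

The theorem is a special choice of parameters in the following transformation.

\begin{lemma}\label{lemtrafo}
Let $0<w_1<w_2$, and let $u,d\in\R^4$ be balanced with $d_1\neq d_2$ and
$d_3\neq d_4$. Put $p=(u_1+u_2-d_1-d_2)/2$ and $\eta=(1,1,-1,-1)$. Then
\[
J(u;d)=J(u-p\eta;\,d+p\eta)\prod_{j,k\in\{1,2\}}G(u_j-d_k)
\prod_{j,k\in\{3,4\}}G(u_j-d_k).
\]
\end{lemma}
\begin{proof}
Because the pair is balanced, there are real $t,a,b,t',a',b'$ with $b,b'\neq0$ and
\[
u=(t+a,\,t-a,\,t'+a',\,t'-a')+\tfrac p2\eta,\qquad
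d=(t+b,\,t-b,\,t'+b',\,t'-b')-\tfrac p2\eta.
\]
The integrand of $J(u;d)$ is then $\phi_p(a,b;z+t)\,\phi_{-p}(a',b';z+t')$, and
Parseval's formula gives
\[
J(u;d)=\frac{\alpha}{2\pi}\int_\R e^{i\alpha(t'-t)y}\,
\Phi_p(a,b;y)\,\Phi_{-p}(a',b';-y)\,dy.
\]
Apply \eqref{eqeuler} to both Fourier transforms. Since $G(-p\pm y)G(p\pm y)=1$, we
obtain the same integral with $-p$ in place of $p$, which is $J(u-p\eta;d+p\eta)$,
multiplied by $G(p\pm a\pm b)G(-p\pm a'\pm b')$. These are the eight stated factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Suppose first that
\begin{equation}\label{eqslice}
0<w_1<w_2,\qquad x,\lambda,i\rho,i\sigma,i\tau,i\upsilon\in\R,\qquad\sigma\tau\neq0.
\end{equation}
Then Lemma \ref{lemtrafo} applies to the pair \eqref{equR}, with
$2p=x+\lambda-i\rho-i\upsilon$. The four factors $G(u_j-d_k)$ with $j\in\{1,3\}$
multiply to
\[
G(x+i\gamma_0)G(x-i\gamma_1)G(-x-i\gamma_2)G(-x-i\gamma_3)
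=\frac{G(\pm x+i\gamma_0)}{\Delta(\gamma;x)}.
\]
As $\gamma_0+\gamma_k=\hg_0+\hg_k$ for $k=1,2,3$, those with $j\in\{2,4\}$ give the
same expression in $\lambda$ and $\hg$. Next apply \eqref{eqreflect} to
$J(u^R-p\eta;d^R+p\eta)$, with $h=p-\lambda/2+i\sigma$. We have
$h+p=x+\lambda/2+i(\sigma-\rho-\upsilon)$, and therefore
\begin{align*}
h-(d^R+p\eta)&=(-\lambda/2+i\sigma,\ -\lambda/2-i\sigma,\
x+\lambda/2+i\tau,\ x+\lambda/2-i\tau),\\
h-(u^R-p\eta)&=(\lambda/2-i\upsilon,\ x-\lambda/2-i\rho,\
x-\lambda/2+i\rho,\ \lambda/2+i\upsilon).
\end{align*}
Comparison with \eqref{eqpsi} shows that $J(u^R-p\eta;d^R+p\eta)=\psi$. This proves
\eqref{eqgoal}, and hence $R=S$, on the set \eqref{eqslice}.

In the coordinates $w_1,w_2,x,\lambda,i\rho,i\sigma,i\tau,i\upsilon$ this set is a
nonempty open subset of $\R^8$, and $R$ and $S$ are holomorphic near it. So all Taylor
coefficients of $R-S$ vanish at its points. Since $\mathcal O$ is connected, $R=S$
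on all of $\mathcal O$.
\end{proof}

\begin{remark}
In \cite{vdB} the Askey-Wilson difference equations for $S$, its duality and its
reduction to Askey-Wilson polynomials are obtained before the identification with
$R$. With the present proof they are consequences of Theorem \ref{thmain} and the
corresponding properties of $R$ in \cite{R99}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} J.\,E. Andersen, R. Kashaev,
\emph{A TQFT from quantum Teichm\"uller theory},
Comm. Math. Phys. \textbf{330} (2014), 887--934; arXiv:1109.6295.

\bibitem{ASS} E. Apresyan, G. Sarkissian, V.\,P. Spiridonov,
\emph{A parafermionic hypergeometric function and supersymmetric $6j$-symbols},
arXiv:2205.10276.

\bibitem{vdB} F.\,J. van de Bult,
\emph{Ruijsenaars' hypergeometric function and the modular double of
$\mathcal U_q(\mathfrak{sl}_2(\C))$},
Adv. Math. \textbf{204} (2006), 539--571; arXiv:math/0501405.

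\bibitem{BRS} F.\,J. van de Bult, E.\,M. Rains, J.\,V. Stokman,
\emph{Properties of generalized univariate hypergeometric functions},
Comm. Math. Phys. \textbf{275} (2007), 37--95; arXiv:math/0607250.

\bibitem{Eb} L. Eberhardt,
\emph{Notes on crossing transformations of Virasoro conformal blocks},
arXiv:2309.11540.

\bibitem{Fad} L.\,D. Faddeev,
\emph{Modular double of quantum group}, arXiv:math/9912078.

\bibitem{GR} G. Gasper, M. Rahman,
\emph{Basic hypergeometric series}, Cambridge University Press, 1990.

\bibitem{GL} W. Groenevelt, R. Ledoux,
\emph{Multivariate analogues of Ruijsenaars' hypergeometric function},
arXiv:2611.00445.

\bibitem{PT} B. Ponsot, J. Teschner,
\emph{Clebsch-Gordan and Racah-Wigner coefficients for a continuous series of
representations of $\mathcal U_q(\mathfrak{sl}(2,\R))$},
Comm. Math. Phys. \textbf{224} (2001), 613--655; arXiv:math/0007097.

\bibitem{R97} S.\,N.\,M. Ruijsenaars,
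\emph{First order analytic difference equations and integrable quantum systems},
J. Math. Phys. \textbf{38} (1997), 1069--1146.

\bibitem{R99} S.\,N.\,M. Ruijsenaars,
\emph{A generalized hypergeometric function satisfying four analytic difference
equations of Askey-Wilson type},
Comm. Math. Phys. \textbf{206} (1999), 639--690.

\bibitem{R03} S.\,N.\,M. Ruijsenaars,
\emph{A generalized hypergeometric function II. Asymptotics and $D_4$ symmetry},
Comm. Math. Phys. \textbf{243} (2003), 389--412.

\bibitem{Vol} A.\,Yu. Volkov,
\emph{Noncommutative hypergeometry},
Comm. Math. Phys. \textbf{258} (2005), 257--273; arXiv:math/0312084.

\end{thebibliography}

\end{document}
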